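\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pp}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\ko}{\mathcal O}
\newcommand{\kj}{\mathcal J}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spr}{spr}
\newcommand{\standing}[1]{\begin{center}\fbox{\parbox{11.5cm}{\emph{#1}}}\end{center}}

\begin{document}

\title{Segre's Conjecture for Scrolls of Large Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

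\begin{abstract}
We determine the dimension of the linear series $|L-m_1p_1-\dots-m_rp_r|$ on a
general $\pp^{n-1}$-bundle over a general curve of genus $g$, where the points are
general and $L$ is general in its numerical class. We only require $g$ to exceed a
constant, depending on $n$, times $r$. The multiplicities and the class of $L$ are
arbitrary. The series has the expected dimension unless the multiplicities force a
fibre to be a multiple fixed component. Thus the analogue of Segre's conjecture
holds for these varieties, in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$ and fix integers $n\geq2$ and $k=n-1$. By a \emph{scroll} we mean
a projective bundle $\pi:X=\pp(E)\to C$, where $C$ is a smooth projective curve of
genus $g$ and $E$ has rank $n$. We consider line bundles
\[
L=\ko_X(d)\otimes\pi^*M,\qquad d\geq1,
\]
so that $\pi_*L=\Sym^dE\otimes M$.

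The \emph{interpolation problem} asks for the dimension of the series
$|L-m_1p_1-\dots-m_rp_r|$ of divisors with multiplicity at least $m_i$ at general
points $p_i$. Let $Z$ be the union of the corresponding fat points. A point of
multiplicity $m$ has length $\binom{m+k}{n}$, and this leads to the following
notion.

\begin{definition}
The series is \emph{special} if
\[
h^0\big(X,\kj_Z(L)\big)>\max\Big\{0,\ \chi(L)-\sum_{i=1}^r\binom{m_i+k}{n}\Big\}.
\]
\end{definition}

Segre conjectured that in the plane the general member of a special series is
non-reduced. Harbourne, Gimigliano and Hirschowitz specified the multiple component
(see \cite{Cil01}). Chiantini and Markwig \cite{CM07,CM09} asked whether the same
principle governs other surfaces, and they confirmed it for one triple point: if $L$
and $L-K$ are very ample and $(L-K)^2>16$, then a triple-point defective surface is
ruled, and $|L-3p|$ contains the fibre through $p$ twice. Their basic example is the
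case $n=2$, $d=1$, $m=3$ of the following one.

\begin{example}\label{ex:fibre}
A divisor in $|L|$ which does not contain the fibre $F$ through $p$ meets it in a
hypersurface of degree $d$. Hence for $m>d$ the series $|L-mp|$ contains
$(m-d)F$ in its fixed part. If $m\geq d+2$, then the coefficient of a monomial of
degree $d+1$ in the fibre coordinates vanishes for every section of $L$. So the
conditions are dependent, and the series is special as soon as it is non-empty.
\end{example}

We prove that on a general scroll of large genus nothing else can happen. We write
$x_+=\max\{x,0\}$, and $|a|$ for the sum of the entries of $a\in\N^k$.

\begin{theorem}\label{thm:main}
For every $n\geq2$ there is a constant $c_n$ with the following property. Let
$d,r\geq1$, let the integers $m_1,\dots,m_r\geq0$ take $\nu$ distinct values, and
suppose that
\begin{equation}\label{eq:genus}
g\geq c_n\Big(\nu+\sum_{i=1}^r\min\{1,m_i/d\}^{\,n-1}\Big).
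\end{equation}
Fix any degrees for $E$ and $M$, and let $(C,E,M,p_1,\dots,p_r)$ be general. Then
\[
h^0\big(X,\kj_Z(L)\big)=
\Big(\chi(L)-\sum_{i=1}^r\ \sum_{a\in\N^k,\ |a|\leq d}(m_i-|a|)_+\Big)_+ .
\]
In particular, a non-empty series is special if and only if $m_i\geq d+2$ for some
$i$, and then the fibre through $p_i$ is a multiple fixed component.
\end{theorem}

Condition \eqref{eq:genus} holds for \emph{all} $d$ and \emph{all} multiplicities
once $g\geq2c_nr$. For very general data the theorem then solves the interpolation
problem for $r$ points in all numerical classes simultaneously. Already one point
gives information on Laplace equations of every order.

\begin{corollary}
Let $g\geq2c_n$, let $(C,E,M)$ be general and $|L|\neq\emptyset$. For every
$m\leq d$, the $m$-th osculating space of $(X,L)$ at a general point has dimension
$\min\{h^0(L),\binom{m+n}{n}\}-1$.
\end{corollary}
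\begin{proof}
Use Theorem \ref{thm:main} with $r=1$ and the multiplicities $0$ and $m+1$.
\end{proof}

Most exact results in the literature restrict the multiplicities. The theorem of
Alexander and Hirschowitz \cite{AH00} holds on every variety, but the degree must be
large in terms of a bound for the $m_i$. On rational ruled surfaces, Laface
\cite{Laf02} and Dumnicki \cite{Dum09} treat equal multiplicities up to $3$ and
$8$ respectively. In the plane, equal multiplicities of any size are understood for
a square number of points \cite{CiM06}. Recently OpenAI proved Nagata's conjecture
and the eventual maximality of multipoint Seshadri constants in all dimensions
\cite{Op26a,Op26b,Op26c}; see also \cite{Tev26,Bru26,Ito26}. These last results
allow large multiplicities, but they are asymptotic. They do not give the dimension
of a series whose virtual dimension is close to zero, which is the critical case of
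Theorem \ref{thm:main}.

\begin{remark}
Segre's conjecture for the plane corresponds to $n=2$ and $g=0$, where further
$(-1)$-curves appear. We do not prove it: our argument needs the genus. We have not
tried to optimize $c_n$.
\end{remark}

Our method is to degenerate $C$ to a rational curve with $g$ orbifold nodes. The
direct image of $\kj_Z(L)$ becomes a bundle on $\pp^1$, and we want its splitting
type to be as balanced as possible. Each node contributes a free parameter, namely
the integer part of an affine function on the monomials of degree $d$.

We spend the nodes in two stages. First, two nodes for each value of $m_i$ confine
the splitting type to a short interval. Here we use the idea of \cite{Op26a} to shear
a simplex of monomials and then count its columns, as explained in
\cite{Tev26,Bru26,Ito26} and going back in part to \cite{Dum07}. This leaves an error
of order $d^{n-1}$.

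The second stage is the main new point, and it removes the error completely. For
$n\geq3$, two subspaces of $\Sym^d\C^n$ cannot in general be made transversal by
$\GL_n$. We show that a \emph{bounded} number of nodes makes them transversal up to a
fraction which is a negative power of $d$. The integer parts serve as pairwise
independent hash functions in the sense of \cite{CW79}. A bounded number of
repetitions then suffices, however large $d$ is.

In Section \ref{sec:fibres} we remove the fibres of Example \ref{ex:fibre} and pass
to a vector bundle on $C$. Section \ref{sec:basic} sets up the degeneration, and
Section \ref{sec:equal} carries out the first stage. The transversality statement is
proved in Section \ref{sec:transversal} and applied in Section \ref{sec:general}.
Section \ref{sec:end} concludes the proof.

Below, $c$ denotes a positive constant which depends only on $n$ and may change from
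one formula to the next.

\section{Multiple Fibres}\label{sec:fibres}

Put
\[
\Delta=\{a=(a_0,\dots,a_k)\in\N^n\mid a_0+\dots+a_k=d\},\qquad N=\#\Delta,
\]
and write $a'=(a_1,\dots,a_k)$. The space $R=\Sym^d\C^n$ has the basis of monomials
$Y^a$, $a\in\Delta$, and $G=\GL_n(\C)$ acts on it. For $S\subseteq\Delta$ let $R_S$
be the span of the $Y^a$ with $a\in S$.

We may assume that the points $x_i=\pi(p_i)$ are distinct. Choose a local parameter
$t$ at $x_i$ and a frame of $E$ in which $p_i=(1:0:\dots:0)$. A local section
$\sum f_a(t)Y^a$ of $\pi_*L$ has multiplicity at least $m_i$ at $p_i$ if and only if
\begin{equation}\label{eq:fat}
\operatorname{ord}_tf_a\geq(m_i-|a'|)_+\quad\text{for all }a\in\Delta.
\end{equation}
Thus $W_Z=\pi_*\kj_Z(L)$ is a vector bundle of rank $N$ with
\[
\chi(W_Z)=\chi(L)-\sum_{i=1}^r\sum_{a\in\Delta}(m_i-|a'|)_+ .
\]
The inner sum equals $\binom{m_i+k}{n}$ if $m_i\leq d+1$, and it is smaller
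otherwise. So all assertions of Theorem \ref{thm:main} follow from
\begin{equation}\label{eq:goal}
h^0(C,W_Z)\cdot h^1(C,W_Z)=0 .
\end{equation}

If $m_i>d$, then by \eqref{eq:fat} the bundle $W_Z$ does not change when we replace
$m_i$ by $d$ and $M$ by $M(-(m_i-d)x_i)$. The new data are again general. Points of
multiplicity zero can be ignored.

\standing{For the rest of the paper all multiplicities satisfy $1\leq m_i\leq d$,
and $e=\deg E$ is fixed.}

\section{The Basic Construction}\label{sec:basic}

Let $z$ be a coordinate on $\pp^1$. We describe bundles of rank $N$ on $\pp^1$ as
subsheaves of the constant sheaf $R\otimes\C(z)$ by giving their stalks, which we
call \emph{lattices}. All but finitely many are the \emph{standard} lattice
$R\otimes\ko_x$. For $f:\Delta\to\Z$, $\gamma\in G$ and a local parameter $t$ at $x$
put
\[
\Lambda_x(f,\gamma)=\bigoplus_{a\in\Delta}t^{f(a)}\ko_x\cdot\gamma Y^a .
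\]
A \emph{floor function} is a function $\varphi=\lfloor\mu\rfloor$ on $\Delta$ with
$\mu$ real and affine. Since $\Delta$ is finite, $-\varphi$ and $\lceil\mu\rceil$ are
floor functions too.

\begin{definition}
A \emph{model} for $(m_1,\dots,m_r;e)$ with $h$ \emph{handles} is a twist by some
$\ko(j)$ of a bundle with the following lattices at distinct points, and standard
lattices elsewhere:
\begin{enumerate}
\item a lattice $\Lambda_{x_i}\big((m_i-|a'|)_+,\gamma_i\big)$ for each $i$;
\item one lattice $\Lambda_x(-ea_0,1)$;
\item $h$ pairs $\Lambda_p(\varphi,\gamma)$, $\Lambda_{p'}(-\varphi,\gamma')$, the
handles, each with its own floor function $\varphi$ and its own
$\gamma,\gamma'\in G$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:smoothing}
Let $W$ be a model with at most $g$ handles. Then for every degree of $M$ there is a
twist $W(j)$ such that, for general $(C,E,M,p_1,\dots,p_r)$,
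\[
\chi(W_Z)=\chi\big(W(j)\big)\quad\text{and}\quad h^0(W_Z)\leq h^0\big(W(j)\big).
\]
\end{lemma}
\begin{proof}
Adding handles with $\varphi=0$, we may assume that there are exactly $g$. For each
handle write $\varphi=\lceil\lambda\rceil$, where $\lambda$ is rational, affine, and
takes no integral value on $\Delta$. Then $l\lambda(a)=w_0a_0+\dots+w_ka_k+w_*$ for
suitable integers $l>0$, $w_i$ and $w_*$.

Adjoin $l$-th roots $\xi$ and $\zeta$ of the local parameters at $p$ and $p'$, and
glue the two orbifold points to a node
$[\operatorname{Spec}\C[\xi,\zeta]/(\xi\zeta)\,/\,\mu_l]$, where $\mu_l$ acts on
$\xi$ and $\zeta$ by inverse characters. Doing so for all handles gives a balanced
twisted curve $C_0$ of genus $g$ in the sense of \cite{AV02}.

Modify the trivial bundle with basis $Y_0,\dots,Y_k$ as follows. At the point $x$ of
(2) use the frame $t^{-e}Y_0,Y_1,\dots,Y_k$. On the two branches of a node use the
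frames $\xi^{w_i}\gamma Y_i$ and $\zeta^{-w_i}\gamma'Y_i$. These have the same
characters, so they glue to a bundle $E_0$ of degree $e$ on $C_0$. In the same way
the frames $\xi^{w_*}$ and $\zeta^{-w_*}$, together with a twist at a smooth point,
give a line bundle $M_0$ of any prescribed degree.

As $\lambda$ takes no integral value, the fibre of $\Sym^dE_0\otimes M_0$ at a node
has no invariants. So its invariant sections vanish at the node, and they satisfy no
gluing condition. On the two branches they form the lattices
\[
\Lambda_p(\lceil\lambda\rceil,\gamma)=\Lambda_p(\varphi,\gamma)
\quad\text{and}\quad
\Lambda_{p'}(\lceil-\lambda\rceil,\gamma')=\Lambda_{p'}(1-\varphi,\gamma').
\]
By \eqref{eq:fat}, the lattices (1) impose the multiplicities $m_i$ at certain points
$p_i\in\pp(E_0)$. Hence the bundle $W_Z$ formed from these data has the same
cohomology as a twist of $W$.

Twisted curves have unobstructed deformations and can be smoothed \cite{Ols07}, so
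$C_0$ is the special fibre of a family over $\C[[s]]$ with smooth generic fibre. The
bundles $E_0$ and $M_0$ extend formally, because coherent sheaves on $C_0$ have no
$H^2$. They algebraize by Grothendieck's existence theorem for proper stacks
\cite{Ols05}. The $p_i$ extend to sections, and we obtain a flat family of bundles
$W_Z$. Direct image to the coarse moduli space is exact and commutes with base
change. Therefore $\chi$ is constant and $h^0$ is upper semicontinuous in this
family. Finally, the stack of data $(C,E,M,p_1,\dots,p_r)$ with $C$ smooth and given
genus and degrees is irreducible, so semicontinuity applies once more.
\end{proof}

The \emph{spread} of $W\cong\bigoplus\ko(b_i)$ is $\spr(W)=\max b_i-\min b_i$. We
write $W_1\preceq W_2$ if the two bundles have the same degree and
$h^0(W_1(j))\leq h^0(W_2(j))$ for all $j$. Then the degrees of the summands of $W_1$
lie between the least and the greatest degree of a summand of $W_2$. If $W$ is
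standard at $0$, then $W[\Lambda]$ denotes the bundle obtained by putting the lattice
$\Lambda$ at $0$.

\begin{lemma}\label{lem:cluster}
Let $W$ be standard at $0$, and let $W'$ be standard at $\infty$. Let $\Lambda$ be a
lattice at $0$ which is invariant under all scalings of $z$. Suppose that an
automorphism $\Phi$ of $R\otimes\C(z)$ with $\Phi(\infty)=1$ maps
$(R\otimes\ko)[\Lambda]$ onto $W'$. Let $W_\epsilon$ have the non-standard lattices
of $W$ and those of $W'$, the latter being moved by $z\mapsto\epsilon z$. Then
$W_\epsilon\preceq W[\Lambda]$ for small $\epsilon\neq0$.
\end{lemma}
\begin{proof}
The matrix $\Phi(z/\epsilon)^{-1}$ maps $W_\epsilon$ onto the bundle with the lattice
$\Lambda$ at $0$, the lattices $\Phi(z/\epsilon)^{-1}W_x$ at the non-standard points
$x$ of $W$, and standard lattices elsewhere. Near such a point $x$ the matrix
$\Phi(z/\epsilon)$ is regular in $(z,\epsilon)$, and it equals $1$ for $\epsilon=0$.
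So these bundles form a family with special member $W[\Lambda]$.
\end{proof}

\begin{corollary}\label{cor:sum}
After suitable automorphisms of $\pp^1$, the non-standard lattices of two bundles $W$
and $W'$ together define a bundle of spread at most $\spr(W)+\spr(W')$.
\end{corollary}
\begin{proof}
Move the points so that $W$ is standard at $0$ and $W'$ at $\infty$. A splitting
$W'\cong\bigoplus\ko(b_i)$ provides $\Phi$ as in Lemma \ref{lem:cluster}, with
$\Lambda=\bigoplus z^{-b_i}\ko_0v_i$ for some basis $v_i$ of $R$. Now use
$W(\min b_i)\subseteq W[\Lambda]\subseteq W(\max b_i)$.
\end{proof}

\section{Points of Equal Multiplicity}\label{sec:equal}

In this section we construct a model with few handles and small spread. We start with
an interpolation statement for a sheared simplex. Fix $0<\rho\leq1$, an integer
$q\geq1$ and distinct numbers $z_1,\dots,z_q\in\C^*$. For real $\mu,\beta$ and any
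$l\geq0$, let $P_l(\mu,\beta)$ be the span of the monomials $z^iy^a$ with
$(i,a)\in\Z\times\N^l$ and
\begin{equation}\label{eq:simplex}
0\ \leq\ i-\beta-q\sum_{j=1}^l\rho^ja_j\ \leq\ q\rho^l\big(\mu-\rho|a|\big).
\end{equation}

\begin{lemma}\label{lem:simplex}
The restriction of $P_l(\mu,\beta)$ to the $q$ points $(z_j,1,\dots,1)$, taken with
multiplicity $m$, is injective if $\mu<m$ and surjective if $\mu\geq m+l$.
\end{lemma}
\begin{proof}
We use induction on $l$ and allow $m\leq0$, where both claims are trivial. For $l=0$
the exponents fill an interval of length $q\mu$, and the claims are Hermite
interpolation.

Let $l\geq1$. Fix $i$ and $a''=(a_1,\dots,a_{l-1})$, and put
$\sigma=(i-\beta)/q-\sum_{j<l}\rho^ja_j$. Then \eqref{eq:simplex} reads
\[
\rho^la_l\leq\sigma\leq\rho^l\big(\mu-\rho|a''|+(1-\rho)a_l\big).
\]
The real solutions $a_l\geq0$ form an interval. It has length at least $b\geq0$ if
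and only if it contains $\sigma/\rho^l-b$, that is, if and only if
\[
0\leq\sigma-\rho^lb\leq\rho^{l-1}\big(\mu-b-\rho|a''|\big).
\]
This says that $z^iy^{a''}\in P_{l-1}(\mu-b,\beta+q\rho^lb)$.

The span of $h$ consecutive powers of $y_l$ has the vanishing orders $0,\dots,h-1$ at
$y_l=1$. Let $P^{(b)}$ be the space of coefficients of $(y_l-1)^b$ in those elements
of $P_l(\mu,\beta)$ which are divisible by this power. It is spanned by the
$z^iy^{a''}$ whose interval contains at least $b+1$ integers. Hence
\[
P_{l-1}\big(\mu-b-1,\beta+q\rho^l(b+1)\big)\subseteq P^{(b)}\subseteq
P_{l-1}\big(\mu-b,\beta+q\rho^lb\big).
\]
Filter the restriction map by the powers of $y_l-1$. Its $b$-th graded piece
restricts $P^{(b)}$ to points of multiplicity $m-b$ in the hyperplane $y_l=1$. By
induction all these pieces are injective if $\mu<m$, and all are surjective if
$\mu\geq m+l$.
\end{proof}

One handle can cancel any linear slope, up to rounding.

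\begin{lemma}\label{lem:cyclic}
For every real linear function $\ell$ on $\Delta$ there is a handle of the form
$\Lambda_p(f,1)$, $\Lambda_{p'}(f',1)$ and a real number $\kappa$ such that
$|f+f'-\ell-\kappa|<1$ on $\Delta$.
\end{lemma}
\begin{proof}
Let $\tau$ permute $a_0,\dots,a_k$ cyclically. Every linear form with coefficient sum
zero can be written as $\mu-\mu\circ\tau$. Since $\sum a_i$ is constant on $\Delta$,
we find a linear $\mu$ with $\mu-\mu\circ\tau=\ell+\kappa$ on $\Delta$. Take
$\varphi=\lfloor\mu\rfloor$, $\gamma=1$, and for $\gamma'$ the permutation matrix
with $\Lambda_{p'}(-\varphi,\gamma')=\Lambda_{p'}(-\varphi\circ\tau,1)$.
\end{proof}

\begin{proposition}\label{prop:spread}
There is a model for $(m_1,\dots,m_r;e)$ with at most $2\nu+1$ handles and spread at
most $c\big(1+\nu+\sum_i(m_i/d)^k\big)$.
\end{proposition}
\begin{proof}
The lattice $\Lambda_x(-ea_0,1)$ and the handle of Lemma \ref{lem:cyclic} for
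$\ell=ea_0$ give a bundle of spread at most $1$. By Corollary \ref{cor:sum} it
remains to find, for $q$ points of one multiplicity $m$ and for $e=0$, a model with
at most two handles and spread at most $c(1+q(m/d)^k)$.

\smallskip
\emph{1st Case: $m>d-k$.} Then $d\leq km$ and $a_0-k\leq(m-|a'|)_+\leq a_0$. Take all
$\gamma_i=1$ and the handle of Lemma \ref{lem:cyclic} for $\ell=-qa_0$. The resulting
bundle is split by the monomials, and its spread is at most $qk+1$.

\smallskip
\emph{2nd Case: $m\leq d-k$.} Put $\rho=(m+k)/d\leq1$ and
$\theta(a)=q\sum_{j=1}^k\rho^ja_j$. With $y_j=Y_j/Y_0$, we put the fat points at
$(z_j,1,\dots,1)$. The first handle is $\Lambda_0(\lceil\theta\rceil,1)$,
$\Lambda_{p'}(-\lceil\theta\rceil,1)$. The second is that of Lemma \ref{lem:cyclic}
for
\[
\ell=-q\rho^{k+1}a_0=-q\rho^k\big(m+k-\rho|a'|\big).
\]
Let $p'$ and the two points of the second handle tend to $\infty$. Their lattices are
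split by the monomials, so we get a family of bundles with a limit $W_\infty$. By
semicontinuity it suffices to bound $\spr(W_\infty)$.

The bundle $W_\infty(j)$ is the kernel of the restriction of a split bundle $B_j$ to
the fat points. The space $H^0(B_j)$ is spanned by the $z^iy^{a'}$ with $|a'|\leq d$
and
\[
\lceil\theta(a)\rceil\leq i\leq\lceil\theta(a)\rceil-f(a)-f'(a)+j,
\]
or equivalently
\[
0\leq i-\theta(a)\leq q\rho^k\big(m+k-\rho|a'|\big)+j-\kappa+\delta(a),
\]
where $-1<\delta(a)<2$.

If $j\geq\kappa+1$, then $H^1(B_j)=0$ and $H^0(B_j)\supseteq P_k(m+k,0)$. Lemma
\ref{lem:simplex} gives $h^1(W_\infty(j))=0$. If $j\leq\kappa-2-qn\rho^k$, then
$H^0(B_j)\subseteq P_k(m-1,0)$, and the lemma gives $h^0(W_\infty(j))=0$. Thus
$\spr(W_\infty)\leq qn\rho^k+5$. We are done because $\rho\leq nm/d$.
\end{proof}

\section{Almost Transversal Subspaces}\label{sec:transversal}

Let $\Gamma_J\subset\GL(R)$ be the set of all products
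\[
\gamma_0D_1\gamma_1\cdots D_J\gamma_J,\qquad
\gamma_i\in G,\quad D_i=\diag\big(\tau_i^{\varphi_i(a)}\big),
\]
with $\tau_i\in\C^*$ and floor functions $\varphi_i$. We give $R$ the symmetric
bilinear form induced by the standard form on $\C^n$. The monomials are orthogonal
for it, and $\Gamma_J$ is closed under inversion and transposition.

\begin{proposition}\label{prop:transversal}
There are $J$, $\varepsilon>0$ and $d_0$, depending only on $n$, with the following
property. Let $d\geq d_0$ and $\eta=d^{-1/(8k)}$. If $V,V'\subseteq R$ have the same
dimension $s\leq\varepsilon N$, then for some $T\in\Gamma_J$ the form has rank at
least $(1-\eta)s$ on $TV\times V'$.
\end{proposition}

We say that $V$ \emph{reaches} $S\subseteq\Delta$ in $J$ steps if the closure of
$\Gamma_JV$ in the Grassmannian has a member which contains $R_S$. If in addition
$R_S$ reaches $S'$ in $J'$ steps, then $V$ reaches $S'$ in $J+J'$ steps, since the
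Grassmannian is compact. Rank is lower semicontinuous, and
$\langle T_1v,T_2v'\rangle=\langle T_2^{t}T_1v,v'\rangle$. So we have:
\begin{equation}\label{eq:meet}
\parbox{10.5cm}{if $V$ and $V'$ reach $S$ and $S'$ in $J$ steps, then the form has
rank at least $\#(S\cap S')$ on $TV\times V'$ for some $T\in\Gamma_{2J}$.}
\end{equation}
Using the torus of $G$, every $V$ reaches a set of $\dim V$ points in zero steps. We
will move such a set into an almost standard position.

We use $a_1,\dots,a_k$ as coordinates on $\Delta$. A \emph{$j$-slice} is a subset on
which $a_{j+1},\dots,a_k$ are fixed. An \emph{$i$-line} is a subset on which all
these coordinates except $a_i$ are fixed.

\begin{lemma}\label{lem:moves}
Let $S\subseteq\Delta$, and let $h,w\geq1$ be integers with $w\leq d+1$.
\begin{enumerate}
\item If each $j$-slice contains at most $h^j/j!$ points of $S$, then $R_S$ reaches
in zero steps a set with equally many points in each $j$-slice, all of which satisfy
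$a_j<h$.
\item \emph{(Compression.)} $R_S$ reaches in zero steps the set with equally many
points on each $i$-line, placed at $a_i=0,1,2,\dots$
\item \emph{(Shift.)} Let $\psi$ be a real affine function which is constant on the
$i$-lines, and suppose that no $i$-line contains more than $w$ points of $S$. Then
$R_S$ reaches in two steps a set with equally many points on each $i$-line, all of
which satisfy $a_i<w$. On a line with at least $w$ points of $\Delta$ they lie at
$a_i\equiv\lceil\psi\rceil,\lceil\psi\rceil+1,\dots\pmod w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\GL_{j+1}$ act on $Y_0,\dots,Y_j$ and a torus on the other variables. This
group preserves the span of each $j$-slice. The closure of the orbit of $R_S$
contains a point fixed by a Borel subgroup. This point is some $R_{S'}$, where $S'$
is closed under lowering $a_j$ in favour of $a_0,\dots,a_{j-1}$. A point of $S'$ with
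$a_j\geq h$ would thus give $\binom{h+j}{j}>h^j/j!$ points in one slice.

(2) and (3). The group $\GL_2$ of the variables $Y_0,Y_i$ acts on the span of an
$i$-line as on a symmetric power of $\C^2$. In such a representation a general
element $\gamma$ has no vanishing minor. Indeed, any two coordinate subspaces of
equal dimension degenerate under $\GL_2$ to the unique Borel-fixed subspace of that
dimension, on which the form is non-degenerate.

Now let $\omega$ be a real function on $\Delta$ and let $\tau>0$ tend to $0$. On each
line, $\diag(\tau^{\omega(a)})\gamma R_S$ tends to the span of the appropriate number
of monomials with smallest $\omega$, provided these are uniquely determined. For (2)
take $\omega=a_i$. For (3) take
\[
\omega=w\Big\lfloor\frac{a_i-w}{d+1}\Big\rfloor
+\Big(a_i-\psi-w\Big\lfloor\frac{a_i-\psi}{w}\Big\rfloor\Big).
\]
The first term is $-w$ for $a_i<w$ and $0$ otherwise. The second lies in $[0,w)$ and
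orders the positions $a_i<w$ cyclically, starting at $\lceil\psi\rceil$. The affine
part of $\omega$ is realized by the torus of $G$, and each of the two floor functions
costs one step.
\end{proof}

Put $w_0=\lfloor d/k\rfloor$. The cube $\square=\{0\leq a_1,\dots,a_k<w_0\}$ is
contained in $\Delta$.

\begin{lemma}\label{lem:cube}
If $\varepsilon$ is small and $d$ is large, in terms of $n$, then every subspace of
dimension $s\leq\varepsilon N$ reaches a set of $s$ points of $\square$ in at most
$2k$ steps.
\end{lemma}
\begin{proof}
Choose integers $k\leq q_1<q_2<\dots<q_k$, each sufficiently large in terms of $n$
and its predecessor, and put $h_j=\lfloor d/q_j^2\rfloor$. By descending induction on
$j$ we reach a set of $s$ points which satisfy $a_l<w_0$ for all $l>j$, and which has
at most $h_j^j/j!$ points in each $j$-slice. For $j=k$ this holds if $\varepsilon$ is
small.

Given such a set, Lemma \ref{lem:moves}\,(1) achieves $a_j<h_j$. If $j=1$, we are in
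$\square$. Otherwise each $j$-line contains at most $h_j$ points of the set, and we
shift along the $j$-lines with $w=q_jh_j\leq w_0$ and $\psi=h_ja_1$. Afterwards
$a_j<w_0$. On a line with at least $w$ points of $\Delta$, the points of our set
satisfy
\[
\lfloor a_j/h_j\rfloor\equiv a_1\pmod{q_j}.
\]
A $(j-1)$-slice meets each $j$-line at most once. It meets at most $w(d+1)^{j-2}$
lines with fewer than $w$ points of $\Delta$, and at most $(d/q_j+1)(d+1)^{j-2}$
lines with $a_1$ in a given residue class modulo $q_j$. Hence it contains at most
\[
(2d/q_j+1)(d+1)^{j-2}\leq h_{j-1}^{j-1}/(j-1)!
\]
points of the set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transversal}]
Take $\varepsilon$ as in Lemma \ref{lem:cube} and so small that
$2\varepsilon N\leq w_0^k$. Then $V$ reaches a set of $s$ points of $\square$, which
we now rearrange at random.

A \emph{shuffle} in direction $i$ with \emph{window} $w\leq w_0$ is the following
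operation. On each $i$-line discard the points in excess of $w$, and number the
remaining ones $0,1,2,\dots$ Choose
\[
\psi=w\Big(\beta+\sum_{l\neq i}\alpha_la_l\Big)
\]
with $\beta$ and the $\alpha_l$ independent and uniform in $[0,1]$. Then move the
point with number $u$ to $a_i=(\lceil\psi\rceil+u)\bmod w$. This is allowed by Lemma
\ref{lem:moves}\,(3), and the set stays in $\square$.

On two different lines the values of $\psi/w$ modulo $1$ are independent and uniform.
So, whatever happened before, two given points receive the same coordinate $a_i$ with
probability at most $1/w$. Their other coordinates do not change. Suppose that we
have shuffled in each direction of a set $I$, most recently with window $w_i$ in
direction $i$. Multiplying the conditional probabilities, we find
\begin{equation}\label{eq:collisions}
\E\,\#\left\{\parbox{6cm}{ordered pairs of distinct surviving points with equal $a_i$
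for all $i\in I$}\right\}\leq\frac{s^2}{\prod_{i\in I}w_i}.
\end{equation}
We first shuffle once in every direction with window $w_0$. No point is discarded.

\smallskip
\emph{1st Case: $s^2<w_0$.} By \eqref{eq:collisions} there is an outcome in which all
points have different $a_1$. Compressing in the directions $2,\dots,k$ and then in
direction $1$, we reach the set $\{0,\dots,s-1\}\times\{0\}^{k-1}$. The same holds
for $V'$, and \eqref{eq:meet} gives rank $s$.

\smallskip
\emph{2nd Case: $s^2\geq w_0$.} Put $w=\lceil(2s)^{1/k}\rceil\leq w_0$, and shuffle a
second time in every direction, now with window $w$.

Consider any stage of this second round, and any direction $i$. The set lies in the
box formed by the current windows. This box meets $B\geq w^{k-1}$ of the $i$-lines,
so $\mu=s/B\leq w/2$. Let $n_\ell$ be the number of our points on the line $\ell$,
and let $u$ be the number of points discarded so far. Then $\sum n_\ell=s-u$, and
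\eqref{eq:collisions} gives $\E\sum n_\ell^2\leq s+\mu s$. Therefore
\begin{equation}\label{eq:variance}
\E\sum_\ell(n_\ell-\mu)^2\leq s+2\mu\,\E u\leq s+w\,\E u .
\end{equation}
The next shuffle in direction $i$ discards $(n_\ell-w)_+\leq(n_\ell-\mu)^2/(2w)$
points of $\ell$. So each shuffle multiplies $s+w\,\E u$ by at most $3/2$, and at the
end this quantity is at most $2^ks$.

Apply \eqref{eq:variance} to the $1$-lines at the end, when $B=w^{k-1}$. We obtain an
outcome with $\sum(n_\ell-\mu)^2\leq2^ks$. Since $w^k\leq2^{k+1}s$, the
Cauchy--Schwarz inequality yields
\[
\sum_\ell|n_\ell-\mu|\leq\big(2^ks\,w^{k-1}\big)^{1/2}\leq\frac{2^{k+1}s}{\sqrt w}.
\]
Compress in direction $1$, and call the result $S$. Treating $V'$ in the same way
gives numbers $n'_\ell$ and a set $S'$, with the same $w$ and $\mu$. Then
\[
\#(S\cap S')=\sum_\ell\min\{n_\ell,n'_\ell\}\geq s-\frac{2^{k+2}s}{\sqrt w}.
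\]
Here $\sqrt w\geq w_0^{1/(4k)}$, so the right hand side is at least $(1-\eta)s$ for
large $d$.

\smallskip
In both cases we used at most $6k$ steps, so by \eqref{eq:meet} we may take $J=12k$.
\end{proof}

\begin{remark}\label{rem:one}
For $s=1$ the conclusion holds for every $d$ with $J=0$ and $\eta=0$, because $R$ is
an irreducible representation of $G$.
\end{remark}

\section{The General Case}\label{sec:general}

We now spend further handles on Hecke modifications. Let $W$ be standard at $x$, and
let $U\subseteq R$ be a subspace. To \emph{lower} $W$ along $U$ at $x$ is to replace
its lattice by $U+tR\otimes\ko_x$. To \emph{raise} it is to use
$t^{-1}U+R\otimes\ko_x$.

For given $s$, let $A\subseteq\Delta$ consist of the $s$ points at which a fixed
injective linear function is smallest, and let $A^c$ be its complement. The indicator
function $1_A$ is a floor function.

\begin{lemma}\label{lem:realize}
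Let $W$ be a model and $T,T'\in\Gamma_J$. Let $W''$ arise from $W$ by lowering along
$TR_{A^c}$ at one standard point and raising along $T'R_A$ at another. Then there is
a model $\preceq W''$ which has $2J+1$ handles more than $W$.
\end{lemma}
\begin{proof}
If $T,T'\in G$, then the two modifications form a handle with $\varphi=1_A$. In
general, $T$ and $T'$ are products of $J$ factors $\gamma D\gamma^{-1}$ and one
element of $G$, where $D=\diag(\tau^{\varphi(a)})$ and we may assume $\tau\neq1$. It
thus suffices to trade one such factor for one handle.

Let the modification be along $\gamma D\gamma^{-1}U$ at the point $0$, and call its
lattice $\Lambda$. Choose $p,p'\in\C^*$ with $p'/p=\tau$, and put
\[
\Phi=\gamma\,\diag\Big(\Big(\frac{z-p}{z-p'}\Big)^{\varphi(a)}\Big)\gamma^{-1}.
\]
Then $\Phi(\infty)=1$ and $\Phi(0)=\gamma D^{-1}\gamma^{-1}$. Hence $\Phi$ maps
$(R\otimes\ko)[\Lambda]$ onto the bundle with the modification along $U$ at $0$ and
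the handle $\Lambda_p(\varphi,\gamma)$, $\Lambda_{p'}(-\varphi,\gamma)$. Now apply
Lemma \ref{lem:cluster}.
\end{proof}

For $b\in\Z^N$ put $H_b(j)=\sum_i(b_i+j+1)_+$. We call a bundle $W$
\emph{$\delta$-close} to $b$ if
\[
\deg W=\sum b_i\quad\text{and}\quad h^0\big(W(j)\big)\leq H_b(j)+\delta
\quad\text{for all }j .
\]
By Riemann--Roch and Serre duality, the dual $W^\vee$ is then $\delta$-close to $-b$.

\begin{lemma}\label{lem:step}
Let $d\geq d_0$ and $s\leq\varepsilon N$, and let $W$ be a model which is
$\delta$-close to $b$. Let $b''$ arise from $b$ by subtracting $1$ from the $s$
largest entries and then adding $1$ to the $s$ smallest. Then some model with $2J+1$
more handles is $(\delta+2\eta s)$-close to $b''$, and its spread is at most
$\spr(W)+2$.

For $s=1$ this holds for every $d$, with $J=0$ and $\eta=0$.
\end{lemma}
\begin{proof}
Let $x$ be a standard point, and realize all twists away from $x$. The images
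$F_j\subseteq R$ of $H^0(W(j))$ in the fibre at $x$ form an increasing chain with
\[
\dim F_j=h^0\big(W(j)\big)-h^0\big(W(j-1)\big).
\]
Choose $V$ of dimension $s$ which, for each $j$, contains $F_j$ or is contained in
it. By Proposition \ref{prop:transversal} or Remark \ref{rem:one}, the form has rank
at least $(1-\eta)s$ on $T_1R_A\times V$ for some $T_1\in\Gamma_J$. Put
\[
U=(T_1R_A)^\perp=(T_1^t)^{-1}R_{A^c}.
\]
Then $F_j\to R/U$ has rank at least $\min\{\dim F_j,s\}-\eta s$. For the bundle $W'$
obtained by lowering along $U$, this means
\[
h^0\big(W'(j)\big)\leq
\max\big\{h^0(W(j))-s,\ h^0(W(j-1))\big\}+\eta s .
\]
If $b'$ is obtained by subtracting $1$ from the $s$ largest entries of $b$, then
$H_{b'}(j)=\max\{H_b(j)-s,H_b(j-1)\}$. So $W'$ is $(\delta+\eta s)$-close to $b'$.

Apply the same argument to $W'^\vee$ at another standard point, identifying $R$ with
its dual. Lowering $W'^\vee$ along $(T'R_A)^\perp$ amounts to raising $W'$ along
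$T'R_A$. We obtain a bundle $W''$ which is $(\delta+2\eta s)$-close to $b''$. Each of
the two modifications increases the spread by at most $1$. Lemma \ref{lem:realize}
finishes the proof.
\end{proof}

\begin{proposition}\label{prop:level}
Let $W$ be a model of spread at most $Q$, where $Q\geq1$. Then there is a model
$\widetilde W$ of the same degree, with at most $cQ$ more handles, such that
$h^0(\widetilde W)\cdot h^1(\widetilde W)=0$.
\end{proposition}
\begin{proof}
Call $D=\min\{h^0(W),h^1(W)\}$ the \emph{defect} of $W$. If $D>0$, then $W$ has a
summand of degree $\geq0$ and one of degree $\leq-2$, and therefore $D\leq QN$.
Enlarge $d_0$ so that $\varepsilon N\geq1$ and $2\eta\leq d^{-1/(16k)}$ for all
$d\geq d_0$.

Suppose that $d\geq d_0$, and let $b$ be the splitting type of $W$. A \emph{round}
consists in repeating the following step as long as $\max b_i\geq0$ and
$\min b_i\leq-2$. Let $s$ be the least of three numbers: $\lfloor\varepsilon
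N\rfloor$, the number of maximal entries of $b$, and the number of minimal entries.
Replace $b$ by $b''$ and the model by that of Lemma \ref{lem:step}.

Each step lowers both $h^0$ and $h^1$ of $\bigoplus\ko(b_i)$ by $s$. Hence the
numbers $s$ of a round add up to $D$. There are at most $2Q/\varepsilon$ steps with
$s=\lfloor\varepsilon N\rfloor$. Every other step lowers $\max b_i-\min b_i$, and no
step raises it, so there are at most $Q$ of them. Thus a round uses at most $cQ$
handles and leaves a model of spread at most $cQ$. This model is $2\eta D$-close to a
splitting type of defect zero, so its defect is at most $2\eta D$.

Perform $32k^2$ rounds. Their number depends only on $n$, so together they use at
most $cQ$ handles. Since $N\leq d^{2k}$, the defect is now at most
\[
(2\eta)^{32k^2}QN\leq d^{-2k}QN\leq Q .
\]
If $d<d_0$, we perform no round, and the defect is at most $QN\leq cQ$.

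In either case we finish with the last assertion of Lemma \ref{lem:step}, applied to
the actual splitting type. As long as the defect is positive, one more handle lowers
it by one. At most $cQ$ such handles are needed.
\end{proof}

\section{Scrolls of Large Genus}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Section \ref{sec:fibres} we have to prove \eqref{eq:goal}, and the reduction made
there does not increase the right hand side of \eqref{eq:genus}. We keep the original
value of $\nu$, which is at least $1$. Proposition \ref{prop:spread} gives a model
$W$ with at most $2\nu+1$ handles and spread at most
\[
Q=c\Big(\nu+\sum_{i=1}^r(m_i/d)^{n-1}\Big),\qquad c\geq1 .
\]
Its Euler characteristic is congruent to $\chi(W_Z)$ modulo $N$. Indeed, both are
congruent to $\deg\Sym^dE-\sum_i\sum_a(m_i-|a'|)_+$. After a twist we may assume that
$\chi(W)=\chi(W_Z)$.

Proposition \ref{prop:level} yields a model $\widetilde W$ with the same Euler
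characteristic, with at most $cQ$ handles in total, and with
$h^0(\widetilde W)=\chi(\widetilde W)_+$. Choose $c_n$ so large that
\eqref{eq:genus} forces $g$ to be at least this number of handles. Lemma
\ref{lem:smoothing} applies to $\widetilde W$, and the twist occurring there is
trivial, because the Euler characteristics agree. For general data we conclude that
\[
\chi(W_Z)_+\leq h^0(W_Z)\leq h^0(\widetilde W)=\chi(W_Z)_+ ,
\]
which is \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{Op26a}

\bibitem[AH00]{AH00} J.~Alexander and A.~Hirschowitz, \emph{An asymptotic vanishing
theorem for generic unions of multiple points}, Invent. Math. \textbf{140} (2000),
303--325.

\bibitem[AV02]{AV02} D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of
stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem[Bru26]{Bru26} J.~Bruce, \emph{A tropical viewpoint on the
Nagata--Biran--Szemberg conjecture}, arXiv:2610.41931.

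\bibitem[Cil01]{Cil01} C.~Ciliberto, \emph{Geometric aspects of polynomial
interpolation in more variables and of Waring's problem}, European Congress of
Mathematics, Vol.~I (Barcelona, 2000), Birkh\"auser, 2001, 289--316.

\bibitem[CiM06]{CiM06} C.~Ciliberto and R.~Miranda, \emph{Nagata's conjecture for a
square or nearly-square number of points}, Ric. Mat. \textbf{55} (2006), 71--78.

\bibitem[CM07]{CM07} L.~Chiantini and T.~Markwig, \emph{Triple-point defective
regular surfaces}, arXiv preprint, 2007.

\bibitem[CM09]{CM09} L.~Chiantini and T.~Markwig, \emph{Triple-point defective
surfaces}, arXiv:0911.1222.

\bibitem[CW79]{CW79} J.~L.~Carter and M.~N.~Wegman, \emph{Universal classes of hash
functions}, J. Comput. System Sci. \textbf{18} (1979), 143--154.

\bibitem[Dum07]{Dum07} M.~Dumnicki, \emph{Cutting diagram method for systems of plane
curves with base points}, Ann. Polon. Math. \textbf{90} (2007), 131--143.

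\bibitem[Dum09]{Dum09} M.~Dumnicki, \emph{Special homogeneous linear systems on
Hirzebruch surfaces}, arXiv:0907.3818.

\bibitem[Ito26]{Ito26} A.~Ito, \emph{Nagata's conjecture and multipoint Seshadri
constants via Newton--Okounkov bodies}, arXiv:2612.12634.

\bibitem[Laf02]{Laf02} A.~Laface, \emph{On linear systems of curves on rational
scrolls}, Geom. Dedicata \textbf{90} (2002), 127--144.

\bibitem[Ols05]{Ols05} M.~Olsson, \emph{On proper coverings of Artin stacks}, Adv.
Math. \textbf{198} (2005), 93--106.

\bibitem[Ols07]{Ols07} M.~Olsson, \emph{(Log) twisted curves}, Compos. Math.
\textbf{143} (2007), 476--494.

\bibitem[Op26a]{Op26a} OpenAI, \emph{Nagata's conjecture for plane curves}, preprint,
September 2026, github.com/openai/math.

\bibitem[Op26b]{Op26b} OpenAI, \emph{Maximal Seshadri constants on arbitrary
polarized surfaces}, preprint, September 2026, github.com/openai/math.

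\bibitem[Op26c]{Op26c} OpenAI, \emph{Maximal multipoint Seshadri constants in higher
dimensions}, preprint, October 2026, github.com/openai/math.

\bibitem[Tev26]{Tev26} J.~Tevelev, \emph{On OpenAI's proof of the Nagata conjecture},
arXiv:2610.30050.

\end{thebibliography}

\end{document}
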